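\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title[H\"older structure of two-dimensional collapsed spaces]{H\"older Structure of Two-Dimensional Collapsed Spaces with Lower Ricci Bounds}
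\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\RCD(K,N)$ spaces of essential dimension two are bi-H\"older homeomorphic to smooth surfaces, boundary included. The homeomorphism is locally Lipschitz, and its inverse is locally H\"older with exponent $1/\sqrt{N-1}$. This exponent is optimal up to a factor smaller than two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question about Gromov--Hausdorff limits of $N$-dimensional manifolds with a lower Ricci bound is how closely they resemble manifolds. If the volume does not collapse, Cheeger and Colding \cite{CC97} showed that regular points have bi-H\"older Euclidean neighborhoods. If it does collapse, the limit has an \emph{essential dimension} $n<N$ \cite{CN12,BS20}, and for $n\ge 3$ it may contain no manifold point at all \cite{HNW25,Z24}.

\medskip
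Bru\`e and Deng \cite{BD26} recently settled the case $n=2$: every $\RCD(K,N)$ space of essential dimension two is a topological surface, possibly with boundary. Their charts are limits of nested grids and come with no modulus of continuity. Our main result upgrades their theorem to a bi-H\"older statement, under the same hypotheses.

\begin{Thm}[H\"older structure]\label{thm:main}
Let $(X,\dd,\mm)$ be an $\RCD(K,N)$ space of essential dimension $2$, with $2\le N<\infty$. Then there are a smooth Riemannian surface $\Sigma$, possibly with boundary, and a homeomorphism $\Phi:X\to\Sigma$ with the following property. For every compact set $E\subset X$ there is $C>0$ such that
\begin{equation}\label{eq:main}
C^{-1}\,\dd(x,y)^{\sqrt{N-1}}\le \dd_\Sigma(\Phi(x),\Phi(y))\le C\,\dd(x,y)\qquad\text{for all }x,y\in E.
\end{equation}
\end{Thm}

The map $\Phi$ is global, and no point of $X$ is excluded. In particular, the estimate holds at the boundary, which can be a snowflake of large Hausdorff dimension \cite{PW22} and can have cusps. The exponent tends to $1$ as $N\downarrow2$, and for $N=2$ the map is locally bi-Lipschitz. The theorem applies to all Ricci limit spaces of essential dimension two. Together with the splitting theorem \cite{G13}, it also gives the following.

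\begin{Cor}
Let $X$ be an $\RCD(0,N)$ space of essential dimension $n\ge2$ which splits off $\R^{n-2}$. Then there is a locally Lipschitz homeomorphism from $X$ onto a smooth $n$-manifold, possibly with boundary, whose inverse is locally H\"older with exponent $1/\sqrt{N-n+1}$.
\end{Cor}

Indeed, the remaining factor is an $\RCD(0,N-n+2)$ space of essential dimension two.

\subsection{Quantitative non-branching and sharpness}
Geodesics in $\RCD(K,N)$ spaces do not branch \cite{D25}. Hence a path which starts towards a point $a$, and then turns towards a point $b$ lying in another direction, is not minimizing. Theorem~\ref{thm:main} rests on a sharp lower bound for the length which is lost.

\begin{Thm}[Quantitative non-branching]\label{thm:QNB}
Let $X$ be as in Theorem~\ref{thm:main}. Let $x\in X$ and $a,b\in X\setminus\partial X$ satisfy $|\dd(x,a)-\dd(x,b)|<\dd(a,b)$. Then there are $c,r>0$ such that, for every $z\in B_r(x)$ and every unit-speed geodesic $\gamma$ from $z$ to $a$,
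\begin{equation}\label{eq:QNB}
t+\dd(\gamma(t),b)-\dd(z,b)\ge c\,t^{\sqrt{N-1}}\qquad\text{for all }0\le t\le \dd(z,a).
\end{equation}
\end{Thm}

\begin{Thm}[Sharpness]\label{thm:sharp}
Let $N>2$ and $1<p<\frac12(1+\sqrt{N-1})$. There is a compact $\RCD(0,N)$ space of essential dimension $2$ on which:
\begin{itemize}
\item[(i)] no homeomorphism onto a smooth surface satisfies \eqref{eq:main} with an exponent smaller than $p$ in place of $\sqrt{N-1}$;
\item[(ii)] \eqref{eq:QNB} fails for every exponent smaller than $2p-1$.
\end{itemize}
\end{Thm}

Thus the exponent in Theorem~\ref{thm:QNB} is optimal for every $N$. For Theorem~\ref{thm:main} a gap remains when $N>2$: the best exponent in \eqref{eq:main} lies between $\frac12(1+\sqrt{N-1})$ and $\sqrt{N-1}$. We expect the smaller value, but we do not prove this. For integer $N\ge5$, the Pan--Wei half-plane shows that giving up the Lipschitz bound cannot improve on the smaller value. For a suitable choice of its parameter, it is an $\RCD(0,N)$ Ricci limit space whose boundary has Hausdorff dimension $\frac12(1+\sqrt{N-1})$; see \cite[Section~3]{DHPW23}.

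\subsection{Related results}
Earlier quantitative charts require noncollapsing or additional regularity. Noncollapsed $\RCD(K,2)$ spaces are Alexandrov surfaces \cite{LS23}, whose bi-Lipschitz geometry is well understood; see for instance \cite{B05}. Three-dimensional noncollapsed Ricci limits are locally bi-H\"older to manifolds \cite{ST21}. Bi-Lipschitz charts at regular points of noncollapsed $\RCD$ spaces are obtained in \cite{OA26}, and spaces with positive injectivity radius are treated in \cite{HZ26}. None of these results covers the boundary of a collapsed space.

\subsection{Strategy of proof}
We take the topological theorem of \cite{BD26} as given, and combine planarity with measure estimates in four steps.
\begin{itemize}[itemsep=\smallskipamount]
\item[(i)] \textit{Stream functions.} The geodesics issuing from a point $z$ are cyclically ordered. A measure on them defines an angular coordinate $\psi$, which is locally Lipschitz away from $z$.
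\item[(ii)] \textit{Thin strips.} The region between two nearby geodesics is convex, so it collapses to a one-dimensional $\CD(K,N)$ space. Comparing two families of such strips gives the sharp rate at which $|\nabla\psi|$ can blow up at $z$. This proves Theorem~\ref{thm:QNB}.
\item[(iii)] \textit{Distance differences.} Geodesics from two nearby points to four distant points are forced to cross. By Theorem~\ref{thm:QNB}, differences of distance functions then separate nearby points at a polynomial rate.
\item[(iv)] \textit{Gluing.} We assemble these functions into a metric in which $X$ is a Lipschitz surface, and we smooth it using \cite{TV81}.
\end{itemize}

Several ideas come from earlier work. One-dimensional densities along geodesics are the basic objects of localization \cite{CM17}, and the integration of a Riccati inequality in step (ii) is modelled on the Hessian estimate of \cite{CN12}. Distance difference functions were studied on smooth manifolds in \cite{LaS19,I20}, and the cyclic order of distance functions on a disk is used in \cite{I11}. The examples in Theorem~\ref{thm:sharp} are weighted two-dimensional versions of the metric horns of \cite{CC97}.

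\section{Preliminaries}

From now on $(X,\dd,\mm)$ is as in Theorem~\ref{thm:main}, and $\mm$ has full support. After rescaling we may assume $K=-1$. We set
\[
\nu:=\sqrt{N-1},\qquad D:=\frac{1+\nu}{2},\qquad \dd_z:=\dd(z,\cdot).
\]
Geodesics are minimizing, have unit speed unless stated otherwise, and are identified with their images. We write $[x,y]$ for a geodesic from $x$ to $y$.

\subsection{RCD space preliminaries}

\begin{Thm}[{\cite[Sections 6, 8 and 12]{BD26}}]\label{thm:BD}
$X$ is a topological surface, possibly with boundary. If a geodesic meets $\Int(X):=X\setminus\partial X$, then it lies in $\Int(X)$ except possibly for its endpoints.
\end{Thm}

A \emph{chart} is an open subset of $X$ identified, by a homeomorphism, with $\R^2$ or with the closed upper half-plane $\R^2_+$.

By \cite{D25}, geodesics in $X$ do not branch. We use the following consequences without further comment. A proper subsegment of a geodesic is the only geodesic between its endpoints. The intersection of two geodesics is connected, unless it consists of two common endpoints. Two geodesics from $z$ with a second common point either have the same endpoints or are nested.

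We also need the following results.

\smallskip
\noindent\textbf{(R1) Brunn--Minkowski inequality} \cite{S06}. Put
\[
\mathsf s_\theta(r):=\frac{\sinh(\theta r/\nu)}{\sinh(r/\nu)},\qquad \mathsf t_\theta(r):=\theta^{1/N}\mathsf s_\theta(r)^{1-1/N}.
\]
Let $A_0,A_1$ be nonempty compact sets, let $A_\theta$ be the set of their $\theta$-intermediate points, and let $r$ be the largest distance between a point of $A_0$ and a point of $A_1$. Then
\begin{equation}\label{eq:BM}
\mm(A_\theta)^{1/N}\ge \mathsf t_{1-\theta}(r)\,\mm(A_0)^{1/N}+\mathsf t_\theta(r)\,\mm(A_1)^{1/N}.
\end{equation}

\noindent\textbf{(R2) Measure contraction} \cite{S06}. Given $z$, almost every $y$ is joined to $z$ by a unique geodesic $c_y:[0,1]\to X$, $c_y(0)=z$. For every Borel set $E$,
\[
\mm\{y\in B_1(z): c_y(\theta)\in E\}\le C(N)\,\theta^{-N}\mm(E).
\]

\noindent\textbf{(R3) Densities.} We have $\mm\ll\mathcal H^2$ by \cite{KM18,BS20}. Hence geodesics and rays are $\mm$-null, and
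\[
\Theta(w):=\limsup_{s\to0}s^{-2}\mm(B_s(w))
\]
is finite almost everywhere. Moreover, small balls of equal radius centered along a geodesic have comparable measure; see \cite[Sections 5 and 6.1]{D25}, which extend \cite[Section 3.3]{CN12}. We only need the following consequence. If $c:[0,1]\to X$ is a constant-speed geodesic of length at most $1$, and $\theta,\theta'\in[\delta,1-\delta]$, then
\begin{equation}\label{eq:density}
\Theta(c(\theta))\le C(N,\delta)\,\Theta(c(\theta')).
\end{equation}

\noindent\textbf{(R4) Integral Abresch--Gromoll inequality} \cite[Theorem 3.7]{MN19}. If $\gamma:[0,2t]\to X$ is a geodesic with $2t\le1$, then for all small $s>0$
\[
\fint_{B_s(\gamma(t))}\big(\dd_{\gamma(0)}+\dd_{\gamma(2t)}-2t\big)\,d\mm\le C(N)\,\frac{s^2}{t}.
\]

\noindent\textbf{(R5) Calculus} \cite{C99,AGS14}. Let $f$ be locally Lipschitz on an open set. Then $|\nabla f|=\lip f$ almost everywhere, and $|\nabla f|=0$ almost everywhere on the preimage of a Lebesgue null set. If $|\nabla f|\le1$ almost everywhere, then $f$ is $1$-Lipschitz along curves. Finally,
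\begin{equation}\label{eq:meanosc}
|\nabla f|(w)\le C(N)\limsup_{s\to0}\frac1s\fint_{B_s(w)}|f-f(w)|\,d\mm\qquad\text{for a.e. }w.
\end{equation}
To see \eqref{eq:meanosc}, let $f_s(w)$ be the average of $f$ with weight $(s-\dd_w)_+$. By doubling,
\[
\lip f_s(w)\le \frac{C(N)}s\fint_{B_{2s}(w)}|f-f(w)|\,d\mm.
\]
Since $f_s\to f$ locally uniformly, the claim follows from lower semicontinuity of the minimal weak upper gradient.

\subsection{Crossings in the plane}
Finitely many planar arcs which issue from one point, and are otherwise disjoint, can be straightened to segments by a homeomorphism of the plane. This follows from the Schoenflies theorem. In particular such arcs have a cyclic order, which depends only on their germs. Since two paths joining the two pairs of opposite sides of a square must meet, we obtain the following.

\begin{Lem}[Stable crossing]\label{lem:cross}
Let $c_1,c_2,c_3,c_4$ be such arcs, in cyclic order. Then every path uniformly close enough to $c_1\cup c_3$ meets every path uniformly close enough to $c_2\cup c_4$.
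\end{Lem}

\subsection{Densities on intervals}
A \emph{$\CD$ density} on an open interval is a positive continuous function $h$ such that $f:=h^{1/(N-1)}$ satisfies
\begin{equation}\label{eq:CDdens}
f((1-\theta)s_0+\theta s_1)\ge \mathsf s_{1-\theta}(|s_1-s_0|)f(s_0)+\mathsf s_\theta(|s_1-s_0|)f(s_1)
\end{equation}
for all $s_0,s_1$ and $\theta\in(0,1)$. In this case $\log h$ is locally semiconcave, and at every point where it has a second order expansion,
\begin{equation}\label{eq:riccati}
(\log h)''+\frac{((\log h)')^2}{N-1}\le1.
\end{equation}
The first lemma is classical and goes back to Borell \cite{Bo75}.

\begin{Lem}\label{lem:borell}
Let $\mu\ne0$ be a Radon measure on an open interval which satisfies \eqref{eq:BM} for all pairs of compact subintervals. Then $\mu=h\,ds$ for a $\CD$ density $h$.
\end{Lem}

\begin{proof}
Let $J$ be a short interval in a fixed compact set. Interpolating between $J$ and a translate at a definite distance, we find $c/|J|$ disjoint intervals of measure at least $c\mu(J)$. Hence $\mu=h\,ds$ with $h$ locally bounded.

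Suppose that $s_0$, $s_1$ and $(1-\theta)s_0+\theta s_1$ are Lebesgue points. Apply \eqref{eq:BM} to intervals centered at $s_0,s_1$, with lengths $\eps\ell_0,\eps\ell_1$, and let $\eps\to0$. Letting $(1-\theta)\ell_0$ and $\theta\ell_1$ tend to the two terms on the right of \eqref{eq:CDdens} gives \eqref{eq:CDdens}. So $h$ has a continuous representative satisfying \eqref{eq:CDdens}, and it is positive because $\mu\neq0$.
\end{proof}

The next lemma is the source of the exponent $\nu$. In a smooth surface, $h$ and $\xi h$ would be two Jacobi fields multiplied by the weight.

\begin{Lem}\label{lem:two}
Let $0<8t<L\le1$ and let $h$ be a $\CD$ density on $(0,L)$. Let $\xi:[t,L]\to[0,\infty)$ be continuous, and assume that $(\xi+\lambda)h$ is a $\CD$ density on $(t,L)$ for every $\lambda>0$. Then
\[
\xi(L/2)\ge c(N)\,(t/L)^{\nu}\,\xi(t).
\]
\end{Lem}

\begin{proof}
We may assume $\xi(t)>0$. Letting $\lambda\to0$ shows that $k:=\xi h$ is a $\CD$ density on $(t,L)$. By \eqref{eq:CDdens}, $k(2t)\ge c\,k(t)$ and $h(t)\ge c\,h(2t)$. Thus $\xi(2t)\ge c\,\xi(t)$.

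Set $M:=\frac12(\log (hk))'$ and $B:=(\log\xi)'$. Let $s$ be a point where $\log h$ and $\log k$ have second order expansions, and choose $\lambda:=\xi(s)$. Since
\[
\log(k+\lambda h)=\tfrac12\log(hk)+\log\cosh\big(\tfrac12\log(\xi/\lambda)\big)+\text{const},
\]
inequality \eqref{eq:riccati} for $k+\lambda h$ at $s$ reads
\[
M'+\frac{B^2}{4}+\frac{M^2}{N-1}\le1.
\]
The singular part of $M'$ is nonpositive, so this also holds in the sense of distributions. Testing with $\varphi^2$ and completing the square in $M$, we get
\[
\frac14\int\varphi^2B^2\le\int\varphi^2+(N-1)\int(\varphi')^2.
\]
Take $\varphi(s)=\sqrt s$ on $[2t,L/2]$, extended linearly to zero on $[3t/2,2t]$ and on $[L/2,3L/4]$. With $T:=\log(L/4t)$, we find $\int_{2t}^{L/2}sB^2\,ds\le\nu^2T+C(N)$. By Cauchy--Schwarz,
\[
\log\frac{\xi(2t)}{\xi(L/2)}\le\int_{2t}^{L/2}|B|\le\sqrt{T(\nu^2T+C(N))}\le\nu T+C(N).\qedhere
\]
\end{proof}

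\section{Fans of geodesics}\label{sec:fans}

In this section we estimate how many geodesics from a point $z$ can be crossed by an almost radial geodesic.

Fix a chart $U$, an open Euclidean disk $\DD\subset\R^2$, a point $z$ and $L\in(0,1]$ with $\overline B_{2L}(z)\subset U\cap\DD$. If $U$ is a half-plane, part of $\DD$ may lie outside $X$. Put $\Omega:=B_{2L}(z)\setminus\{z\}$. The \emph{excess} of a geodesic $\sigma$ from $w$ to $w'$ is
\[
e(\sigma):=\dd_z(w)+\dd(w,w')-\dd_z(w')=\int\big(1-(\dd_z\circ\sigma)'\big).
\]
It is nonnegative and does not increase when passing to a subsegment.

\begin{Def}[Fan]\label{def:fan}
A \emph{fan} at $z$ is a compact set $\Gamma$ of geodesics $[0,R]\to U$ starting at $z$, together with a Borel probability measure $\qq$ on $\Gamma$, such that:
\begin{enumerate}
\item distinct members of $\Gamma$ meet only at $z$, and each member meets $\partial\DD$;
\item for some continuous nonincreasing function $\Lambda:(0,2L)\to(0,\infty)$ and every $w\in\Omega$,
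\[
\limsup_{s\to0}\frac1s\,\qq\{\gamma:\gamma\cap B_s(w)\ne\emptyset\}\le\Lambda(\dd_z(w)).
\]
\end{enumerate}
We write $\Lambda_0:=\Lambda(L/4)$.
\end{Def}

No growth condition is imposed on $\Lambda$ near $0$. The main result of the section shows that the sharp rate is automatic.

\begin{Thm}[Crossing estimate]\label{thm:crossing}
Let $(\Gamma,\qq)$ be a fan at $z$. Let $\sigma\subset B_{L/8}(z)$ be a geodesic starting at distance $t>0$ from $z$, with $e(\sigma)\le t/2$. Then
\[
\qq\{\gamma:\gamma\cap\sigma\ne\emptyset\}^2\le C(N)\,\Lambda_0^2L^{\nu+1}\,t^{-\nu}e(\sigma).
\]
\end{Thm}

\subsection{The stream function}
We stop each member of $\Gamma$ at its \emph{exit point}, the first point where it meets $\partial\DD$. This happens after time $2L$. For $\gamma\ne\gamma'$, the arc $\gamma\cup\gamma'$ divides $\DD$ into two open sectors. Let $S(\gamma,\gamma')$ be the one adjacent to the counterclockwise arc from the exit point of $\gamma$ to that of $\gamma'$. Fix $\gamma_*\in\Gamma$. The sectors $S(\gamma_*,\gamma)$ are nested, and we define
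\[
\psi:\DD\setminus\{z\}\to\R/\Z,\qquad \psi(w):=\qq\{\gamma\neq\gamma_*:w\notin S(\gamma_*,\gamma)\}\mod 1.
\]
By Definition~\ref{def:fan}(2), $\qq$ has no atoms. Changing $\gamma_*$ changes $\psi$ by a constant.

\begin{Lem}\label{lem:stream}
The following hold.
\begin{enumerate}
\item $\psi$ is locally Lipschitz on $\Omega$, with $\lip\psi\le\Lambda(\dd_z)$. It is constant in $\Omega$ along each geodesic from $z$.
\item Call the value of $\psi$ on $\gamma\in\Gamma$ its \emph{label}. The label map is onto, respects the cyclic order of exit points, and pushes $\qq$ to Lebesgue measure.
\item For all but countably many $\ell$, called \emph{regular}, there is a single $\gamma_\ell\in\Gamma$ with label $\ell$, and $\psi^{-1}(\ell)\cap\Omega=\gamma_\ell\cap\Omega$.
\item Along every geodesic contained in $\Omega$, the lift of $\psi$ to $\R$ is monotone.
\end{enumerate}
\end{Lem}

\begin{proof}
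If a connected set avoids $\gamma_*$, the oscillation of $\psi$ on it is at most the measure of the members which meet it. We are free to choose $\gamma_*$. Applying this to small balls gives $\lip\psi\le\Lambda(\dd_z)$ at every point, so $\psi$ is locally Lipschitz because $X$ is geodesic. A geodesic from $z$ meets at most one member of $\Gamma$ in $\Omega$. This proves (1).

The label is the distribution function of the atomless measure $\qq$ with respect to the order of exit points. It equals $\psi(\gamma(L))$, so it is continuous on the compact set $\Gamma$. This proves (2).

If two members have the same label, then $\psi$ is constant on one of the sectors between them. Also, $\psi$ is locally constant on the open set $\Omega\setminus\bigcup\Gamma$. Only countably many values can be taken on nonempty open sets, which proves (3).

Finally, a geodesic in $\Omega$ meets each $\gamma_\ell$ in a connected set. So the preimage of each regular value along it is connected, and (4) follows.
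\end{proof}

For a regular or nonregular $\ell$, we write $\gamma_\ell$ for some member with label $\ell$.

\begin{Lem}[Calibration]\label{lem:calib}
Let $\sigma\subset\Omega$ be a geodesic. Assume that $|\nabla\psi|\le\Lambda'(\dd_z)$ almost everywhere in a neighborhood of $\sigma$, where $\Lambda'$ is continuous and positive. Then the lift of $\psi$ along $\sigma$ satisfies
\[
(\osc_\sigma\psi)^2\le2\,e(\sigma)\int_\sigma\Lambda'(\dd_z)^2.
\]
\end{Lem}

\begin{proof}
We work with local lifts of $\psi$. Moving towards $z$ and using Lemma~\ref{lem:stream}(1), we see that $\lip(\dd_z+\kappa\psi)\ge1$ for every $\kappa\in\R$. Since $X$ is infinitesimally Hilbertian, (R5) gives $\langle\nabla\dd_z,\nabla\psi\rangle=0$ almost everywhere.

If $\alpha^2+\beta^2=1$, it follows that $\alpha\psi/\Lambda_1+\beta\dd_z$ is $1$-Lipschitz along curves near $\sigma$ in the region $\{\Lambda'(\dd_z)<\Lambda_1\}$. Therefore, almost everywhere along $\sigma$,
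\[
((\psi\circ\sigma)')^2\le\Lambda'(\dd_z)^2\big(1-((\dd_z\circ\sigma)')^2\big)\le2\Lambda'(\dd_z)^2\big(1-(\dd_z\circ\sigma)'\big).
\]
We conclude by Cauchy--Schwarz.
\end{proof}

\subsection{Thin strips}
For rational $s\in(0,2L)$, let $F_\ell(s)$ be the derivative at $\ell$ of the distribution function of $\psi_\#(\mm|_{B_s(z)})$. We call $\ell$ \emph{good} if it is regular, all these derivatives exist, and $F_\ell$ is not constant on $(0,L)$. Then
\begin{equation}\label{eq:good}
|\nabla\psi|=0\quad\text{a.e. on }\{w\in B_L(z):\psi(w)\text{ is not good}\}.
\end{equation}
Indeed, let $0<s<s'<L$ be rational. By (R5), the restriction of $\mm$ to the set
\[
\{|\nabla\psi|>0\}\cap B_{s'}(z)\setminus B_s(z)
\]
has absolutely continuous image under $\psi$. The density of the image is at most $F_\ell(s')-F_\ell(s)$, which vanishes at almost every $\ell$ that is not good.

Fix a good value. Adding a constant to $\psi$, we assume that it is $0$, and we regard $\psi$ as real-valued near $\gamma:=\gamma_0$. Since $0$ is regular,
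\[
\psi(w_n)\to0\ \text{ and }\ \dd_z(w_n)\to s\in(0,2L)\quad\Longrightarrow\quad w_n\to\gamma(s).
\]
Geodesics between such points converge to subsegments of $\gamma$.

Let $\mu$ be the Stieltjes measure of $F_0$. Given positive numbers $\eps_n\to0$, put $\Pi_n:=(\dd_z,\psi/\eps_n)$. By the definition of $F_0$,
\begin{equation}\label{eq:weak}
\eps_n^{-1}(\Pi_n)_\#\mm\rightharpoonup\mu\otimes\mathcal L^1\qquad\text{on }(0,2L)\times\R.
\end{equation}

\begin{Lem}\label{lem:strip}
Let $I\subset(0,L)$ be an open interval, let $\xi:I\to(\zeta_0,\infty)$ be continuous, and put $W:=\{(s,\zeta):s\in I,\ \zeta_0<\zeta<\xi(s)\}$. Assume that the following holds along every subsequence:
\begin{itemize}
\item[$(*)$] if $\tau_n$ are geodesics and the images under $\Pi_n$ of their endpoints converge to points of $W$, then all limit points of $\Pi_n(\tau_n)$ lie in $\overline W$.
\end{itemize}
Then $(\xi-\zeta_0)\mu$ satisfies \eqref{eq:BM} for compact subintervals of $I$.
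\end{Lem}

\begin{proof}
Let $J_0,J_1\subset I$ be compact intervals, and let $K_i\subset W\cap(J_i\times\R)$ be nonempty compact sets. Apply \eqref{eq:BM} to $A_i^n:=\Pi_n^{-1}(K_i)$. These sets accumulate on $\gamma(J_i)$.

By Lemma~\ref{lem:stream}(4), the sets $\Pi_n(A^n_\theta)$ are uniformly bounded. By $(*)$, they accumulate in $\overline W\cap(J_\theta\times\R)$. Divide by $\eps_n^{1/N}$, use \eqref{eq:weak}, and let $K_i$ exhaust the interior of $W\cap(J_i\times\R)$. This gives the inequality with the interiors of $J_0,J_1$ on the right. Enlarging the intervals slightly gives it for $J_0,J_1$.
\end{proof}

By Lemma~\ref{lem:stream}(4), condition $(*)$ holds for $I=(0,L)$, $\zeta_0=0$ and $\xi\equiv1$. So Lemma~\ref{lem:borell} shows that $\mu=h\,ds$ on $(0,L)$, for a $\CD$ density $h$. We now consider strips in which one side does not issue from $z$.

\begin{Lem}\label{lem:slope}
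Let $0<t<L/8$ and $\eta:=c(N)(t/L)^\nu$, for a suitably small $c(N)>0$. Let $y_n\to\gamma(t)$ with $\psi(y_n)/\eps_n\to1$, and let $\beta\in[0,1/2]$. Let $\sigma_n:[t,L]\to X$ be constant-speed geodesics from $y_n$ to $\gamma_{\beta\eps_n}(L)$, with $e(\sigma_n)=O(\eps_n^2)$. Then, along a subsequence, $\psi\circ\sigma_n/\eps_n$ converges uniformly to a continuous function $\xi$, and
\[
\xi(L)=\beta,\qquad \xi(L/2)\ge\beta+2\eta.
\]
\end{Lem}

\begin{proof}
The geodesics $\sigma_n$ converge to $\gamma|_{[t,L]}$. By Lemma~\ref{lem:calib}, applied to subsegments of $\sigma_n$, the functions $\psi\circ\sigma_n/\eps_n$ are uniformly $\frac12$-H\"older. So a subsequence converges uniformly to some $\xi$. This function is monotone, with $\xi(t)=1$ and $\xi(L)=\beta$.

Fix $\lambda>0$. We claim that $(*)$ holds for $I=(t,L)$, $\zeta_0=\beta-\lambda$ and $\xi$. Given the claim, Lemmas~\ref{lem:strip} and~\ref{lem:borell} show that $(\xi-\beta+\lambda)h$ is a $\CD$ density on $(t,L)$. Lemma~\ref{lem:two}, applied to $\xi-\beta$, then finishes the proof.

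To prove the claim, let $P_n\subset\overline\DD$ be the following path. It starts at the exit point of $\gamma_{\zeta_0\eps_n}$ and follows that geodesic back to $z$. It continues along $[z,y_n]$ and $\sigma_n$, and then follows $\gamma_{\beta\eps_n}$ to its exit point. Consider the two members
\[
\gamma_n^{\rm in}:=\gamma_{(\beta-\lambda/2)\eps_n},\qquad \gamma_n^{\rm out}:=\gamma_{2\eps_n}.
\]
Comparing labels, we see that they meet $P_n$ only at $z$. Their exit points are separated on $\partial\DD$ by the endpoints of $P_n$. Hence $\gamma^{\rm in}_n\setminus\{z\}$ lies in a component $W_n$ of $\overline\DD\setminus P_n$ which is disjoint from $\gamma_n^{\rm out}$.

Suppose that $\Pi_n(w_n)\to(s,\zeta)$ with $s\in(t,L)$. Then, for large $n$,
\begin{equation}\label{eq:sides}
\zeta_0<\zeta<\xi(s)\ \Longrightarrow\ w_n\in W_n,\qquad\quad
\zeta>\xi(s)\ \Longrightarrow\ w_n\notin W_n\cup P_n.
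\end{equation}
Indeed, join $w_n$ by a geodesic to $\gamma_n^{\rm in}(s)$ in the first case, and to $\gamma_n^{\rm out}(s)$ in the second. This geodesic shrinks to $\gamma(s)$. By monotonicity, $\psi/\eps_n$ stays away from both $\zeta_0$ and $\xi(s)$ along it. On the other hand, at points of $P_n$ tending to $\gamma(s)$, the function $\psi/\eps_n$ accumulates only at these two values. So the geodesic misses $P_n$, and \eqref{eq:sides} follows.

Now let $\tau_n$ be as in $(*)$. By \eqref{eq:sides}, its endpoints lie in $W_n$. By monotonicity, $\psi/\eps_n>\zeta_0$ along $\tau_n$. Since $\tau_n$ converges to a subsegment of $\gamma((t,L))$, it can meet $P_n$ only on $\sigma_n$. Thus $\tau_n\cap P_n$ is connected, and therefore $\tau_n\subset W_n\cup P_n$. The second implication in \eqref{eq:sides} now gives $(*)$.
\end{proof}

\begin{Lem}\label{lem:inf}
Put $E(y):=\dd_z(y)+\dd(y,\gamma(L))-L$. For $0<t<L/8$ and all $y$ in a neighborhood of $\gamma(t)$,
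\[
\psi(y)^2\le5\Lambda_0^2L\,\eta^{-1}E(y).
\]
\end{Lem}

\begin{proof}
Suppose that the inequality fails along a sequence $y_n\to\gamma(t)$. Reversing the orientation if necessary, we may assume that $\psi(y_n)>0$. Let $m:=\lceil1/(2\eta)\rceil$. Choose $\eps_n$ such that $\psi(y_n)/\eps_n\to1$ and the values $k\eta\eps_n$, $0\le k\le m$, are regular. Set
\[
b_n^k:=\gamma_{k\eta\eps_n}(L),\qquad E_n^k:=\dd_z(y_n)+\dd(y_n,b_n^k)-L\ge0.
\]
Then $E_n^0=E(y_n)=O(\eps_n^2)$. We show by induction on $k<m$ that, along a subsequence,
\begin{equation}\label{eq:stair}
E_n^k-E_n^{k+1}\ge\frac{\eta^2\eps_n^2}{2\Lambda_0^2L}.
\end{equation}

The previous steps give $E_n^k=O(\eps_n^2)$. So Lemma~\ref{lem:slope} applies to $\sigma_n=[y_n,b_n^k]$, with $\beta=k\eta$. It provides a point $w_n\in\sigma_n$ with
\[
\psi(w_n)=(k+1)\eta\eps_n,\qquad L/3<\dd_z(w_n)<L.
\]
Since this value is regular, $w_n$ lies on the geodesic from $z$ to $b_n^{k+1}$. Let $\sigma_n'$ be the part of $\sigma_n$ from $w_n$ to $b_n^k$. By the triangle inequality,
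\[
E_n^k-E_n^{k+1}\ge\dd(w_n,b_n^k)-(L-\dd_z(w_n))=e(\sigma_n').
\]
The geodesic $\sigma_n'$ is shorter than $L$ and lies in $\{\dd_z>L/4\}$. So Lemma~\ref{lem:calib} gives $(\eta\eps_n)^2\le2\Lambda_0^2L\,e(\sigma_n')$, which proves \eqref{eq:stair}.

Summing over $k$, we obtain $E(y_n)\ge\eta\eps_n^2/(4\Lambda_0^2L)$. This contradicts the choice of $y_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crossing}}
Let $w\in\Omega$ be a point with $r:=\dd_z(w)<L/8$ at which the value of $\psi$ is good. With the normalization above, $w=\gamma(r)$, and $E\le\dd_z+\dd_{\gamma(2r)}-2r$. By Lemma~\ref{lem:inf} and (R4), for small $s$,
\[
\fint_{B_s(w)}|\psi-\psi(w)|^2\,d\mm\le C(N)\,\Lambda_0^2\,(L/r)^{\nu+1}s^2.
\]
Recall that $\nu+1=2D$. Using \eqref{eq:meanosc} and \eqref{eq:good}, we conclude that
\begin{equation}\label{eq:gradient}
|\nabla\psi|\le C(N)\,\Lambda_0\,(L/\dd_z)^{D}\qquad\text{a.e. in }B_{L/8}(z).
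\end{equation}

Let $\sigma$ be as in the statement. Then $\dd_z(\sigma(s))\ge t+s-e(\sigma)\ge s+t/2$. Every member of $\Gamma$ which meets $\sigma$ has its label in $\psi(\sigma)$. By Lemma~\ref{lem:stream}(2), Lemma~\ref{lem:calib} and \eqref{eq:gradient},
\[
\qq\{\gamma:\gamma\cap\sigma\neq\emptyset\}^2\le(\osc_\sigma\psi)^2\le C(N)\Lambda_0^2L^{2D}e(\sigma)\int_0^\infty(s+t/2)^{-2D}\,ds.
\]
The last integral equals $C(N)t^{-\nu}$. \qed

\section{Quantitative non-branching}

In this section we prove Theorem~\ref{thm:QNB}. The idea is that a path which turns from $a$ towards $b$ must cross a definite part of a fan.

\subsection{Proof of Theorem~\ref{thm:QNB}}
Suppose that the theorem fails. Then there are points $z_n\to x$, geodesics $\alpha_n=[z_n,a]$ and times $t_n>0$ with
\[
e_n:=t_n+\dd(\alpha_n(t_n),b)-\dd(z_n,b)=o(t_n^\nu).
\]
Let $\sigma_n:=[\alpha_n(t_n),b]$. Its excess with respect to $z_n$ is $e_n$. Passing to a subsequence, we may assume that $\alpha_n\to\alpha$, $\sigma_n\to\sigma$ and $t_n\to t$.

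The hypothesis on $x,a,b$ implies that geodesics from $x$ to $a$ and from $x$ to $b$ meet only at $x$. Since $e_n\to0$, the point $\alpha(t)$ lies on a geodesic from $x$ to $b$. Hence $t=0$, and $\alpha\cap\sigma=\{x\}$.

\medskip
\noindent\textbf{Step 1: two transversal directions.}
Work in a chart $U$ around $x$. The arc $\alpha\cup\sigma$ divides a small planar neighborhood of $x$ into two sides. By Theorem~\ref{thm:BD}, $\sigma\setminus\{x\}\subset\Int(X)$. So both sides contain points of $X$ arbitrarily close to $x$. A geodesic from $x$ to such a point meets $\alpha\cup\sigma$ only at $x$, and therefore stays on one side.

Shortening two such geodesics, we obtain $\beta_1,\beta_2:[0,2R]\to U$, each the only geodesic between its endpoints. We may take $R\le1/4$, and we may assume that $\alpha,\sigma$ are longer than $2R$. The germs $\alpha,\beta_1,\sigma,\beta_2$ are in cyclic order.

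Fix a disk $\DD$ centered at $x$ with $\beta_1(R),\beta_2(R)\notin\overline\DD$. Fix $L\le R/4$ with $\overline B_{3L}(x)\subset U\cap\DD$, and put $A_i:=B_\delta(\beta_i(2R))$. By uniqueness, all geodesics from $z_n$ to $A_i$ are as close to $\beta_i$ as we wish, provided that $\delta$ is small and $n$ is large. We fix $\delta$ so that, for large $n$, any such geodesics $\gamma^1,\gamma^2$, restricted to $[0,R]$, have the following properties:
\begin{itemize}
\item they lie in $U$ and meet $\partial\DD$;
\item they meet $\alpha_n$ only at $z_n$;
\item $\gamma^1\cup\gamma^2$ meets $\alpha_n([t_n,L/10])\cup\sigma_n([0,L/10])$.
\end{itemize}
The second property holds because $\gamma^i$ would otherwise coincide with $\alpha_n$ on $[0,R]$. The third holds by Lemma~\ref{lem:cross}. It follows that
\begin{equation}\label{eq:meets}
(\gamma^1\cup\gamma^2)\cap\sigma_n([0,L/10])\ne\emptyset.
\end{equation}

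\medskip
\noindent\textbf{Step 2: construction of the fans.}
Let $c_y$ be as in (R2), with $z=z_n$. By (R2),
\[
\mm\{y\in A_i:\Theta(c_y(1/2))>M\}\le C(N)\,\mm\big(B_2(x)\cap\{\Theta>M\}\big).
\]
By (R3), the right-hand side tends to zero as $M\to\infty$. So, for some $M$ independent of $n$, there are compact sets $Y_n^i\subset A_i$ with $\mm(Y_n^i)\ge\mm(A_i)/2$, on which $c_y$ is unique and $\Theta(c_y(1/2))\le M$.

Let $\Gamma_n^i$ be the set of initial segments of length $R$ of the geodesics $c_y$, $y\in Y^i_n$. By uniqueness, $y\mapsto c_y$ is continuous on $Y_n^i$, so $\Gamma_n^i$ is compact. Give it the image of $\mm|_{Y_n^i}$, normalized to have mass $1/2$. This defines a probability measure $\qq_n$ on $\Gamma_n:=\Gamma_n^1\cup\Gamma_n^2$. Condition (1) of Definition~\ref{def:fan} holds by Step~1 and non-branching.

To check condition (2), let $r:=\dd(z_n,w)\in(0,2L)$. If $w$ lies on no member of $\Gamma_n$, then by compactness no member meets $B_s(w)$ for small $s$. Otherwise, \eqref{eq:density} gives $\Theta(w)\le C(r)M$. If $c_y$ meets $B_s(w)$ and $s<r/4$, then $c_y(\theta)\in B_{2s}(w)$ for a set of parameters $\theta\ge r/2$ of measure at least $s$. By (R2) and Fubini's theorem,
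\[
s\cdot\qq_n\{\gamma:\gamma\cap B_s(w)\neq\emptyset\}\le Cr^{-N}\mm(B_{2s}(w)).
\]
So $(\Gamma_n,\qq_n)$ is a fan at $z_n$, with a function $\Lambda$ independent of $n$.

\medskip
\noindent\textbf{Step 3: conclusion.}
By \eqref{eq:meets}, the geodesic $\sigma_n|_{[0,L/10]}$ meets every member of $\Gamma_n^1$, or every member of $\Gamma_n^2$. For large $n$ it lies in $B_{L/8}(z_n)$, and its excess is at most $e_n\le t_n/2$. Theorem~\ref{thm:crossing} gives $1/4\le Ce_nt_n^{-\nu}$, a contradiction. \qed

\section{Systems of distance functions}

In this section we choose the distance functions which will serve as coordinates. Around a single point, any four extendible geodesics would provide suitable base points. To work globally, we must discard a base point whenever another one lies in front of it.

\subsection{Hulls}
Call a set \emph{small} if its diameter is less than $\frac12\diam X$. A Jordan curve in $X$ bounds at most one small closed disk, since otherwise $X$ would be a sphere formed by two such disks.

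A pair $(x,a)$ with $a\in\Int(X)\setminus\{x\}$ is \emph{admissible} if all geodesics from $x$ to $a$ lie in one small chart. This is an open condition. In this case, any two distinct geodesics from $x$ to $a$ bound a small closed disk, which we call a \emph{bigon}. The \emph{hull} $H(x,a)$ is the union of all geodesics from $x$ to $a$ and of all these bigons.

\begin{Lem}\label{lem:hull}
For admissible pairs the following hold.
\begin{enumerate}
\item The relation $b\in H(x,a)$ is closed in $(x,a,b)$.
\item If $b\in H(x,a)\setminus\{a\}$, then $H(x,b)\subset H(x,a)\setminus\{a\}$.
\item If $b\notin H(x,a)$ and $a\notin H(x,b)$, then $H(x,a)\cap H(x,b)=\{x\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), pass to a limit of the geodesics involved. Either the limit point lies on a limit geodesic, or the two limit geodesics have nonzero winding number around it.

For (2), suppose first that $b$ lies on a geodesic from $x$ to $a$. Then $H(x,b)$ is a proper subsegment of it. Otherwise $b$ lies in the interior of a bigon. A geodesic from $x$ to $b$ cannot contain a side of the bigon, because the sides are not extendible. So it meets the sides only at $x$, and lies inside the bigon. The same is then true of $H(x,b)$.

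In case (3), geodesics from $x$ to $b$ meet geodesics from $x$ to $a$ only at $x$, and they end outside $H(x,a)$. Hence they avoid $H(x,a)\setminus\{x\}$. The same holds with $a,b$ exchanged. So a bigon of one hull can neither cross nor contain a bigon of the other.
\end{proof}

\begin{Pro}\label{pro:sources}
There are a set $\mathcal S\subset\Int(X)$ and a locally finite family of open sets $O_a$, $a\in\mathcal S$, with the following property. For every $x\in X$, the set $S(x):=\{a:x\in O_a\}$ has at least four elements, the pairs $(x,a)$ with $a\in S(x)$ are admissible, and their hulls pairwise meet only at $x$.
\end{Pro}

\begin{proof}
Fix $x$. Since geodesics and rays are null sets, we can choose inductively six short geodesics from $x$ to interior points which pairwise meet only at $x$. Their midpoints form admissible pairs with $x$, and none lies in the hull of another. By Lemma~\ref{lem:hull}(1), this persists under small perturbations of all seven points.

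Since $X$ is proper, we obtain a locally finite cover by precompact open sets $V_k$, and pairwise disjoint sets $S_k\subset\Int(X)$ of six points each. For $x\in\overline V_k$, the pairs $(x,a)$ with $a\in S_k$ are admissible, and their hulls pairwise meet only at $x$. Put $\mathcal S:=\bigcup_kS_k$, and choose compact sets $E_k\subset V_k$ which still cover $X$.

For $a\in S_k$, choose an open set $V_a$ with $E_k\subset V_a\subset V_k$, so that no three of the frontiers $\overline V_a\setminus V_a$ have a common point. To do this, give the surface $X$ any smooth structure and take superlevel sets of smooth bump functions at generic heights. This works because a smooth image of a surface is null in $\R^3$. Define
\[
O_a:=\{x\in V_a:\ b\notin H(x,a)\text{ for all }b\in\mathcal S\setminus\{a\}\text{ with }x\in\overline V_b\}.
\]
These sets are open by Lemma~\ref{lem:hull}(1). The statement on hulls follows from Lemma~\ref{lem:hull}(3).

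It remains to count $S(x)$. Let $x\in E_k$, and let $\mathcal S_x$ be the finite set of $b\in\mathcal S$ with $x\in\overline V_b$. By Lemma~\ref{lem:hull}(2), for each $a\in S_k$ the hull $H(x,a)$ contains some $a'\in\mathcal S_x$ whose own hull contains no other element of $\mathcal S_x$. The six points $a'$ are distinct. For at most two of them, $x$ lies on the frontier of $V_{a'}$. The others belong to $S(x)$.
\end{proof}

\subsection{Cyclic order}
Fix $x\in X$ and a chart around it. Choose a geodesic from $x$ to each point of $S(x)$. The cyclic order of their germs does not depend on the choice. Indeed, two geodesics to the same point bound a bigon which meets the other geodesics only at $x$. We enumerate $S(x)=\{a_1,\dots,a_m\}$ in this order. If $x\in\partial X$, the germs lie in the upper half-plane, and we enumerate them from left to right.

For $z,z'$ near $x$, put
\[
g_i:=\dd(z,a_i)-\dd(z',a_i).
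\]

\begin{Pro}\label{pro:order}
There is $c>0$ such that the following hold for all $z,z'$ in a neighborhood of $x$.
\begin{enumerate}
\item For every $\kappa\in\R$, the set $\{i:g_i>\kappa\}$ is a cyclic interval, possibly empty.
\item The oscillation of $g_i$ over any four indices is at least $c\,\dd(z,z')^\nu$.
\item If $x,z,z'\in\partial X$ and $z$ is to the left of $z'$, then $g_1\le\dots\le g_m$.
\end{enumerate}
\end{Pro}

\begin{proof}
Suppose that $[z,a_i]$ meets $[z',a_j]$ at a point $y$, where $i\ne j$. Then
\begin{align*}
g_i-g_j={}&\big(\dd(z,y)+\dd(y,a_j)-\dd(z,a_j)\big)\\
&+\big(\dd(z',y)+\dd(y,a_i)-\dd(z',a_i)\big).
\end{align*}
Neither of $a_i,a_j$ lies on a geodesic from $x$ to the other. So Theorem~\ref{thm:QNB} applies to both terms, and
\begin{equation}\label{eq:monge}
g_i-g_j\ge c\,\dd(z,y)^\nu+c\,\dd(z',y)^\nu\ge c'\,\dd(z,z')^\nu.
\end{equation}

Let $i,j,k,l$ be distinct indices in cyclic order. As $z,z'\to x$, geodesics from these points to $S(x)$ subconverge to geodesics from $x$. By Lemma~\ref{lem:cross} and compactness, $[z,a_i]\cup[z,a_k]$ meets $[z',a_j]\cup[z',a_l]$ whenever $z,z'$ are close enough to $x$. By \eqref{eq:monge},
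\[
\max(g_i,g_k)\ge\min(g_j,g_l)+c'\,\dd(z,z')^\nu.
\]
This proves (2). It also excludes $g_j,g_l>\kappa\ge g_i,g_k$, which proves (1).

For (3), let $i<j$. In the lower half-plane, attach to $z$ a unit segment pointing down and to the left, and to $z'$ one pointing down and to the right. These segments are disjoint. By Lemma~\ref{lem:cross}, the first segment together with $[z,a_j]$ meets the second segment together with $[z',a_i]$. So $[z,a_j]$ meets $[z',a_i]$, and \eqref{eq:monge} gives $g_j\ge g_i$.
\end{proof}

\section{H\"older structure}

A \emph{Lipschitz surface} is a separable metric space in which every point has an open neighborhood bi-Lipschitz to an open subset of $\R^2_+$. Theorem~\ref{thm:main} will follow from the next result.

\begin{Thm}\label{thm:lip}
There is a metric $\hat\dd$ on $X$, inducing its topology, such that $(X,\hat\dd)$ is a Lipschitz surface and, near every point, $c\,\dd^\nu\le\hat\dd\le C\,\dd$ for some $c,C>0$.
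\end{Thm}

Given two points $z,z'$, we write $\delta f:=f(z)-f(z')$. For a finite set $Q\subset\mathcal S$, we put
\[
\omega_Q(z,z'):=\max_{a,b\in Q}|\delta(\dd_a-\dd_b)|.
\]
This is a pseudometric, and $\omega_Q\le2\dd$.

\subsection{Construction of the metric}
We need cutoff functions which, near each point, are Lipschitz with respect to the distance differences that are not cut off there. We construct them in two stages.

For $y\in X$, choose four points $Q_y\subset S(y)$. By Proposition~\ref{pro:order}(2), there is an open neighborhood $U_y\subset B_1(y)$, with closure in $\bigcap_{a\in Q_y}O_a$, on which $\omega_{Q_y}\ge c_y\dd^\nu$. For small $\eps_y>0$, the function
\[
\lambda_y:=\big(\eps_y-\omega_{Q_y}(y,\cdot)\big)_+
\]
has compact support in $U_y$, and we extend it by zero. Select points $y_j$ such that the sets $\{\lambda_j>0\}$ cover $X$ and the sets $U_j$ form a locally finite family, where the index $j$ stands for $y_j$. Define
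\[
\dd_0(z,z'):=\sum_j\Big(|\delta\lambda_j|+\sum_{a,b\in Q_j}\big|\delta\big(\lambda_j(\dd_a-\dd_b)\big)\big|\Big).
\]
Near a point where $\lambda_j>0$, we have $\dd_0\ge c\,\omega_{Q_j}\ge c'\dd^\nu$. It follows that $\dd_0$ is a metric inducing the topology of $X$.

For $a\in\mathcal S$, let $O_a'$ be the union of the sets $U_j$ with $a\in Q_j$. Its closure lies in $O_a$. Put $\chi_a:=\dd_0(\cdot,X\setminus O_a')$ and
\[
\hat\dd(z,z'):=\dd_0(z,z')+\sum_{a,b\in\mathcal S}\big|\delta\big(\chi_a\chi_b(\dd_a-\dd_b)\big)\big|.
\]
Locally these are finite sums of increments of Lipschitz functions. So $\hat\dd$ induces the topology of $X$, and locally $c\,\dd^\nu\le\hat\dd\le C\dd$.

\subsection{Proof of Theorem~\ref{thm:lip}}
It remains to construct a bi-Lipschitz chart for $\hat\dd$ around a given point $x$. Write $S(x)=\{a_1,\dots,a_m\}$ as in Proposition~\ref{pro:order}, and put $\chi_i:=\chi_{a_i}$. All other functions $\chi_a$ vanish near $x$. In what follows $z,z'$ are close to $x$, and $o(1)$ denotes a quantity tending to zero as $z,z'\to x$.

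\medskip
\noindent\textbf{Step 1: local form of the metric.}
Let $P:=\{i:\chi_i(x)>0\}$, and let $\omega$ be the pseudometric associated with $\{a_i:i\in P\}$. If $\lambda_j$ does not vanish identically near $x$, then $x\in U_j$, and so $\chi_a(x)>0$ for every $a\in Q_j$. Hence $P\neq\emptyset$, and near $x$
\begin{equation}\label{eq:cutoff}
|\delta\chi_i|\le\dd_0\le C\omega\qquad\text{for all }i.
\end{equation}

Fix $p\in P$. Let $f_i$ be the function $\dd_{a_i}-\dd_{a_p}$ minus its value at $x$, so that $\delta f_i=g_i-g_p$. Put $w_i\equiv1$ for $i\in P$, and $w_i:=\chi_i$ for $i\notin P$. Define
\[
G:=\sum_iw_i(z)\,|\delta f_i|\ \ge\ \omega.
\]
By \eqref{eq:cutoff} and $f_i(x)=0$,
\begin{equation}\label{eq:leibniz}
\delta(w_if_i)=w_i(z)\,\delta f_i+f_i(z')\,\delta w_i=w_i(z)\,\delta f_i+o(1)G.
\end{equation}

We claim that $G$ is comparable to $\hat\dd$. Each function $\chi_i\chi_k(\dd_{a_i}-\dd_{a_k})$ is a linear combination of $\chi_k(\chi_if_i)$, $\chi_i(\chi_kf_k)$ and $\chi_i\chi_k$. So \eqref{eq:cutoff} and \eqref{eq:leibniz} give $\hat\dd\le CG$. Conversely, $\chi_i$ and $\chi_i\chi_pf_i$ are $\hat\dd$-Lipschitz, and $\chi_p$ is bounded below near $x$. Hence $\chi_if_i$ is $\hat\dd$-Lipschitz, and so is $f_i$ for $i\in P$. This gives $G\le C\hat\dd$.

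\medskip
\noindent\textbf{Step 2: a bi-Lipschitz map to the plane.}
Let $v_i:=(i,i^2)-\bar v\in\R^2$, where $\bar v$ is chosen so that $\sum_{i\in P}v_i=0$. Define
\[
\Psi=(\Psi_1,\Psi_2):=\sum_iw_if_i\,v_i.
\]
Given $z,z'$, choose $\kappa$ so that the numbers $u_i:=w_i(z)(\delta f_i-\kappa)$ sum to zero. Then $|\kappa|\le G$ and $u_p=-\kappa$. Hence $\sum_i|u_i|$ is comparable to $G$. Since $\sum_iw_i(z)v_i=o(1)$, equation \eqref{eq:leibniz} gives
\begin{equation}\label{eq:dPsi}
\delta\Psi=\sum_iu_i\,(i,i^2)+o(1)G.
\end{equation}

By Proposition~\ref{pro:order}(1), the numbers $u_i$ have one sign on some interval $\{k,\dots,l\}$ and the opposite sign outside it, zeros being allowed. Therefore
\[
\Big|\sum_iu_i\,\big(i-k+\tfrac12\big)\big(i-l-\tfrac12\big)\Big|\ge\frac14\sum_i|u_i|.
\]
Because $\sum_iu_i=0$, the left-hand side is at most $C(m)\,|\sum_iu_i(i,i^2)|$. By \eqref{eq:dPsi}, $|\delta\Psi|$ is comparable to $G$. So $\Psi$ is a bi-Lipschitz embedding of a neighborhood of $x$ in $(X,\hat\dd)$ into $\R^2$. If $x\in\Int(X)$, invariance of domain shows that it is a chart.

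\medskip
\noindent\textbf{Step 3: flattening the boundary.}
Assume now that $x\in\partial X$, and let $z,z'\in\partial X$ with $z$ to the left of $z'$. By Proposition~\ref{pro:order}(3), there is $k$ such that $u_i\le0$ for $i\le k$ and $u_i\ge0$ for $i>k$. Hence
\[
\sum_ii\,u_i=\sum_i\big(i-k-\tfrac12\big)u_i\ge\frac12\sum_i|u_i|,
\]
and \eqref{eq:dPsi} gives $\delta\Psi_1\ge c\,|\delta\Psi|$. So $\Psi$ maps a boundary arc around $x$ onto the graph of a Lipschitz function $\phi$, defined on an open interval $J\ni\Psi_1(x)$.

Choose a half-disk neighborhood $U$ of $x$ so small that $\Psi_1(U)\subset J$. The map
\[
\widetilde\Psi:=(\Psi_1,\ \Psi_2-\phi\circ\Psi_1)
\]
is bi-Lipschitz on $U$. By injectivity of $\Psi$, its second component vanishes exactly on $U\cap\partial X$. It therefore has constant sign on the connected set $U\setminus\partial X$, and we may assume that the sign is positive. Doubling $U$ along $\partial X$ and applying invariance of domain, we see that $\widetilde\Psi(U)$ is open in $\R^2_+$. \qed

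\subsection{Proof of Theorem~\ref{thm:main}}
Every topological surface is smoothable. Let $\Sigma$ be a smooth Riemannian surface homeomorphic to $X$.

We use the Lipschitz Hauptvermutung of Tukia and V\"ais\"al\"a \cite{TV81}. It states that if two Lipschitz manifolds of dimension $n\ne4,5$, possibly with boundary, are homeomorphic, then there is a locally bi-Lipschitz homeomorphism between them. By Theorem~\ref{thm:lip}, we obtain such a homeomorphism $\Phi:(X,\hat\dd)\to\Sigma$. It satisfies \eqref{eq:main} near every point. By compactness, it satisfies \eqref{eq:main} on every compact set. \qed

\section{Examples}

\subsection{Construction}
Let $N>2$ and $1<p<D$, and put $k:=N-2$. Since $D(D-1)=k/4$, we have $p(p-1)<k/4$. On $Y:=(0,r_0)\times(-1,1)$, consider
\[
g=dr^2+r^{2p}d\theta^2,\qquad \mm=V^k\,d\mathrm{vol}_g,\qquad V=r^{1/2}\cos(\eps\theta).
\]
The Bakry--\'Emery tensor is $\Ric_N=-p(p-1)r^{-2}g-kV^{-1}\nabla^2V$. In the orthonormal frame $\partial_r$, $r^{-p}\partial_\theta$, its entries are
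\begin{align*}
R_{11}&=\big(\tfrac k4-p(p-1)\big)r^{-2},\\
R_{12}&=-k\big(p-\tfrac12\big)\eps\tan(\eps\theta)\,r^{-p-1},\\
R_{22}&=k\eps^2r^{-2p}-\big(p(p-1)+\tfrac{kp}2\big)r^{-2}.
\end{align*}
Choose $\eps\in(0,1)$ with $2k(p-\frac12)^2\tan^2\eps\le\frac k4-p(p-1)$. Then choose $r_0$ so small that $R_{22}\ge\frac12k\eps^2r^{-2p}$ on $Y$. With these choices, $\Ric_N\ge0$.

The completion $X$ of $Y$ is a closed disk, in which the side $r=0$ has become one boundary point $o$. We check that $Y$ is geodesically convex in $X$. A shortest path between points of $Y$ avoids $o$, because crossing along $\{r=s\}$ costs at most $2s^p$ and saves at least $2s$. Truncating the coordinates does not increase length, so such a path is a geodesic of $((0,\infty)\times\R,g)$. Along these geodesics $\theta$ is monotone and $r$ is convex, so the path stays in $Y$.

Since $Y$ is convex and has full measure, optimal transport between absolutely continuous measures takes place in the smooth part. As for the Grushin half-plane \cite{RS23,BT24}, it follows that $(X,\dd,\mm)$ is an $\RCD(0,N)$ space. Its essential dimension is two.

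\subsection{Proof of Theorem~\ref{thm:sharp}}
For (i), let $\Phi:X\to\Sigma$ be a Lipschitz homeomorphism onto a smooth surface, and let $y_\pm:=(r,\pm1)$. Then $\dd(o,y_+)=r$ and $\dd(y_+,y_-)\le2r^p$. For small $r$, the point $\Phi(o)$ lies on the short arc of the smooth curve $\partial\Sigma$ between $\Phi(y_-)$ and $\Phi(y_+)$. Hence
\[
\dd_\Sigma(\Phi(o),\Phi(y_+))\le C\,\dd_\Sigma(\Phi(y_-),\Phi(y_+))\le C'\,\dd(o,y_+)^p.
\]

For (ii), take $x=z=o$, $a=(r_0/2,0)$, $b=(r_0/2,1/2)$ and $\gamma(t)=(t,0)$. Join $\gamma(t)$ to $b$ by the path $s\mapsto(s,(s-t)/(2t))$, $s\in[t,2t]$, followed by a radial segment. For small $t$, this gives
\[
t+\dd(\gamma(t),b)-\dd(o,b)\le\int_t^{2t}\frac{s^{2p}}{8t^2}\,ds\le C\,t^{2p-1}.
\]
Both claims follow by letting $r,t\to0$. \qed

\end{document}
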